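\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title[Splitting theorems]{Cheeger--Gromoll splitting for normal subgroups, and the density of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Wang showed that a finitely generated group with an undistorted element is virtually abelian if its conjugation curvature is non-negative at all but finitely many elements of a finite index subgroup. We prove a splitting theorem for normal subgroups of arbitrary index. It needs no undistorted element, and it replaces the sign condition by a sharp bound on the total curvature of balls. We also show that in every group of exponential growth, with any finite generating set, negative curvature has positive upper density in every finite index subgroup. In contrast, we construct a group of intermediate growth in which it has lower density zero.
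\end{abstract}

\maketitle

\section{Introduction}

In a complete Riemannian manifold of non-negative Ricci curvature, every line splits off as an isometric factor. Cheeger and Gromoll \cite{CG} proved this and deduced that closed manifolds of non-negative Ricci curvature have virtually abelian fundamental groups. Ricci curvature compares the distance between two points with the average distance between corresponding points near them. Bar-Natan, Duchin and Kropholler \cite{BDK} made the same comparison in a Cayley graph, matching neighbours by their labels. We use the normalization of \cite{NW}.

\begin{definition}
Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. The \emph{curvature} of $x\in\Gamma$ is
\[
\kappa(x)=\frac1{|S|}\sum_{s\in S}\bigl(|x|-|sxs^{-1}|\bigr).
\]
\end{definition}

Nguyen and Wang found the following counterpart of the splitting theorem.

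\begin{theorem}[\cite{NW}]\label{thm:NW}
If $\Gamma$ has an undistorted element, and $\kappa\ge0$ at all but finitely many elements of a finite index subgroup, then $\Gamma$ is virtually abelian.
\end{theorem}

This statement has three hypotheses: the undistorted element, the finite index, and the finiteness of the exceptional set. We remove the first two and weaken the third.

Let $B(n)$ be the ball of radius $n$ about the identity. For a normal subgroup $N$ of $\Gamma$, put
\[
B_n=B(n)\cap N,\qquad b_n=|B_n|,\qquad \tau_N(n)=-\sum_{x\in B_n}\kappa(x).
\]
The quantity $\tau_N(n)$ is non-negative, and it is at most twice the number of negatively curved elements of $B_n$ (Lemma \ref{lem:flux}). Let $N_0$ be the subgroup of elements of $N$ whose conjugacy class in $\Gamma$ is finite. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $N$ be any normal subgroup of $\Gamma$.
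\begin{enumerate}
\item If $\tau_N(n)=o(n^2)$, then $N_0$ has finite index in $N$. In particular, $N$ is virtually abelian if it is finitely generated.
\item If $\tau_N$ is bounded, for instance if $\kappa\ge0$ at all but finitely many elements of $N$, then $N=N_0$ or $N$ is virtually cyclic.
\end{enumerate}
\end{theorem}

Neither $N$ nor $N_0$ is assumed to be finitely generated. The bound $o(n^2)$ cannot be replaced by $O(n^2)$, and normality cannot be dropped (Remark \ref{rem:sharp}). The proof goes through a result that tolerates far more negative curvature.

\begin{theorem}\label{thm:nil}
Let $N$ be a normal subgroup with $\tau_N(n)=O(n^d+b_n^{1-\varepsilon})$ for some $d\ge1$ and $0<\varepsilon<1$. Then the normal closure $M$ of any finite subset of $N$ is finitely generated, and $\Gamma/C_\Gamma(M)$ is virtually nilpotent.
\end{theorem}

For subgroups of finite index one can ask whether non-negative curvature is needed only at \emph{almost all} elements. We show that this already rules out exponential growth.

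\begin{theorem}\label{thm:density}
If $\Gamma$ has exponential growth and $H$ is a subgroup of finite index, then
\[
\limsup_{n\to\infty}\frac{|\{x\in H\cap B(n):\kappa(x)<0\}|}{|B(n)|}>0 .
\]
If $\Gamma$ is non-amenable, the lower limit is positive too.
\end{theorem}

The same method gives a second splitting theorem. One always has $\tau_N(n)\le2(b_n-b_{n-2})$, and for most familiar classes of groups any asymptotic improvement on this bound is enough.

\begin{theorem}\label{thm:boundary}
Let $N$ be a normal subgroup of finite index with $\tau_N(n)=o(b_n-b_{n-2})$. Then either $\Gamma$ is virtually abelian, or $\Gamma$ has intermediate growth and $N$ surjects onto $\ZZ$.
\end{theorem}

The second alternative cannot occur if $\Gamma$ is solvable, linear, non-amenable or torsion. We do not know whether it occurs at all.

It is tempting to conjecture that negative curvature occupies a definite proportion of all large balls whenever $\Gamma$ is not virtually abelian. This is false.

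\begin{theorem}\label{thm:example}
There is a group $\Gamma$ of intermediate growth, with an undistorted element and a finite symmetric generating set, such that
\[
\limsup_{n\to\infty}\frac{|\{x\in B(n):\kappa(x)=0\}|}{|B(n)|}=1 .
\]
\end{theorem}

\medskip
\noindent{\bf Earlier work.}
Our starting point, Lemma \ref{lem:flux}, is the cancellation argument used in \cite{BDK} for positive curvature and developed in \cite{NW}. Positive density of negative curvature was known for the Heisenberg group \cite{BDK,KM} and for solvable Baumslag--Solitar groups \cite{TW}, in each case through formulas for the word length. For groups that are not inner amenable it follows at once from Lemma \ref{lem:flux}, so the content of Theorem \ref{thm:density} lies in the inner amenable case. For Ollivier's curvature \cite{Oll}, the recent papers \cite{BB,BHM} together show that non-negatively curved Cayley graphs come from virtually abelian groups. They require the curvature bound on every edge, so they do not apply under the hypotheses above.

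\medskip
Section \ref{sec:background} contains three counting lemmas. Theorems \ref{thm:main} and \ref{thm:nil} are proved in Section \ref{sec:splitting}, and Theorems \ref{thm:density}, \ref{thm:boundary} and \ref{thm:example} in Section \ref{sec:growth}. Section \ref{sec:discuss} records what remains open.

\section{Background}\label{sec:background}

Throughout, $N$ is a normal subgroup of $\Gamma$ and $\tau=\tau_N$. We set $b_n=0$ for $n<0$. Orbits always refer to the action by conjugation.

\subsection{Growth of a group}
We use Gromov's theorem \cite{Gro} in the form due to van den Dries and Wilkie \cite{DW}: if $|B(r)|\le Cr^p$ for infinitely many $r$, then $\Gamma$ is virtually nilpotent.

A finitely generated virtually nilpotent group has a characteristic torsion-free nilpotent subgroup $A$ of finite index. Its balls satisfy $|B(n)|\asymp n^D$ for some $D$. If $A$ has class $c$ and $z\ne1$ lies in the last non-trivial term of its lower central series, then $|z^j|\asymp j^{1/c}$. See \cite{Bass,Gui} for these estimates.

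\subsection{Total curvature}
Let $b_n^-$ be the number of $x\in B_n$ with $\kappa(x)<0$, and let
\[
Y_n=\{(s,x)\in S\times B_n:|sxs^{-1}|>n\}.
\]

\begin{lemma}\label{lem:flux}
For all $n\ge0$ and $g\in\Gamma$:
\begin{enumerate}
\item $|Y_n|\le|S|\tau(n)\le2|Y_n|$, and $\tau(n)\le2\min\{b_n^-,\,b_n-b_{n-2}\}$;
\item $|gB_ng^{-1}\setminus B_n|\le|S||g|\tau(n)$;
\item at most $|S||g|\tau(n)$ infinite $\langle g\rangle$-orbits meet $B_n$, and at most $|S|\tau(n)$ infinite conjugacy classes meet $B_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|S|\tau(n)=\sum(|sxs^{-1}|-|x|)$, summed over $S\times B_n$. The map $(s,x)\mapsto(s^{-1},sxs^{-1})$ is an involution of the complement of $Y_n$, and it reverses the sign of the summand. Each pair in $Y_n$ contributes $1$ or $2$ and has $|x|\ge n-1$. Together with $\kappa\ge-2$, this proves (1).

The left side of (2) is subadditive in $g$, and it is at most $|Y_n|$ for $g\in S$. This proves (2).

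An infinite $\langle g\rangle$-orbit meeting $B_n$ contains a point of $gB_ng^{-1}\setminus B_n$. An infinite conjugacy class meeting $B_n$ supplies a pair in $Y_n$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:overlap}
If $x\in N$, $g\in\Gamma$ and $y=gxg^{-1}$, then
\[
|yB_n\cap B_n|\ge b_{n-|x|}-2|S||g|\tau(n).
\]
\end{lemma}

\begin{proof}
Put $B'=gB_ng^{-1}$. Then $|yB'\cap B'|=|xB_n\cap B_n|\ge b_{n-|x|}$. Replacing $B'$ by $B_n$ loses at most $2|B'\setminus B_n|$ points. Apply Lemma \ref{lem:flux}(2).
\end{proof}

\subsection{Chains of subgroups}
The next lemma adapts the edge-isoperimetric inequality for the cube \cite{Har}. It plays the part of Milnor's finite generation argument \cite{Mil}, but needs no assumption of subexponential growth.

\begin{lemma}\label{lem:chain}
Let $y_1,\dots,y_r$ be elements of a group with $y_j\notin\langle y_1,\dots,y_{j-1}\rangle$ for every $j$. Then every finite non-empty subset $B$ of the group satisfies
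\[
\sum_{j=1}^r|y_jB\cap B|\le2|B|\log_2|B|.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The cosets $\langle y_1,\dots,y_{r-1}\rangle x$ cut $B$ into non-empty pieces $P_1,\dots,P_k$, where $P_1$ is a largest one. For $j<r$ we have $|y_jB\cap B|=\sum_i|y_jP_i\cap P_i|$. If $x$ and $y_rx$ both lie in $B$, they lie in different pieces, so $|y_rB\cap B|\le2\sum_{i\ge2}|P_i|$. Hence the sum is at most
\[
2|P_1|\log_2|P_1|+2\sum_{i\ge2}|P_i|\bigl(1+\log_2|P_i|\bigr).
\]
Since $|P_i|\le|B|/2$ for $i\ge2$, this is at most $2|B|\log_2|B|$.
\end{proof}

\section{Splitting theorems}\label{sec:splitting}

\subsection{Proofs of the splitting theorems}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Let $E\subset N$ be finite, let $\ell\ge1$ bound the lengths of its elements, and put $E_r=\{gxg^{-1}:x\in E,\ |g|\le r\}$. We claim that there are $c,p>0$ such that, for infinitely many $r$, some ball $B=B_n$ satisfies
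\begin{equation}\label{eq:claim}
|B|\le r^p\qquad\text{and}\qquad|yB\cap B|\ge c|B|\quad\text{for all }y\in E_r .
\end{equation}
Put $D=d/(1-\varepsilon)$. There are two cases.

Suppose first that $b_k\le k^D$ for infinitely many $k$. For a large such $k$, let $r=\lfloor\sqrt k\rfloor$ and $w=2r+\ell$. There are at least $\sqrt k/4$ positive multiples of $w$ up to $k$, so one of them, say $n$, satisfies $b_n\le2b_{n-w}$. Elements $y\in E_r$ have length at most $w$, so $|yB_n\cap B_n|\ge b_{n-w}\ge b_n/2$. Also $b_n\le k^D\le r^{3D}$.

Otherwise $b_n>n^D$ for all large $n$, and therefore $\tau(n)=O(b_n^{1-\varepsilon})$. Put $2c=(|S|+2)^{-\ell}$. Since $b_n\le(|S|+1)^n$, infinitely many $n$ satisfy $b_{n-\ell}\ge2cb_n$. For these take $r=\lceil b_n^{\varepsilon/2}\rceil$. Then $r\tau(n)=o(b_n)$, and Lemma \ref{lem:overlap} gives \eqref{eq:claim} for large $n$. This proves the claim.

Let $H_j=\langle E_j\rangle$. Suppose that $H_j\ne H_{j-1}$ for all $j\ge1$, and choose $y_j\in E_j\setminus H_{j-1}$. Lemma \ref{lem:chain} and \eqref{eq:claim} give $cr\le2p\log_2r$ for infinitely many $r$, which is absurd. Thus $H_j=H_{j-1}$ for some $j$. As $sH_{j-1}s^{-1}\subset H_j$ for $s\in S$, the group $H_{j-1}$ is normal. It is the normal closure $M$ of $E$, so $M$ is finitely generated.

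Now apply the claim with $E$ a finite generating set of $M$. Since $\sum_{y\in N}|yB\cap B|=|B|^2$, we obtain $|E_r|\le r^p/c$ for infinitely many $r$. An element $g$ is determined modulo $C_\Gamma(M)$ by the tuple $(gxg^{-1})_{x\in E}$, an observation also used in \cite[Proposition 10]{AGKP}. So the $r$-ball of $\Gamma/C_\Gamma(M)$ has at most $(r^p/c)^{|E|}$ elements for infinitely many $r$, and this group is virtually nilpotent.
\end{proof}

The exponent $2$ in Theorem \ref{thm:main} comes from the following lemma.

\begin{lemma}\label{lem:quadratic}
Let $A\le N$ be finitely generated, torsion-free nilpotent, and normal in $\Gamma$. If some $g\in\Gamma$ induces an automorphism of $A$ of infinite order, then $\tau(n)\ge cn^2$ for some $c>0$ and all large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flux}(3), it suffices to find a fixed power of $g$ having at least $c'P^2$ infinite orbits that meet a ball of radius $O(P)$, for all large $P$. Consider the action of $g$ on $A^{\rm ab}\otimes\mathbb C$.

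Suppose that it has an eigenvalue $\mu$ off the unit circle. Inverting $g$ if necessary, we have $|\mu|>1$. Being an algebraic unit, $\mu$ is not rational. Choose a homomorphism $\chi:A\to\mathbb C$ with $\chi(gag^{-1})=\mu\chi(a)$ for all $a\in A$, and with $\chi(x)=1$ for some $x\in A$. Put $y=gxg^{-1}$, so that $\chi(x^py^q)=p+q\mu$. Fix a small $\eta>0$. For $P\le p\le(1+\eta)P$ and $0\le q\le\eta P$, these numbers are distinct and non-zero, and the ratio of any two has modulus less than $|\mu|$. So the elements $x^py^q$ lie in distinct infinite $\langle g\rangle$-orbits.

Otherwise all eigenvalues are roots of unity, by Kronecker's theorem. A power $h$ of $g$ then acts unipotently on every factor of the isolated lower central series of $A$. Refining that series gives an $h$-invariant central series $A=A_0\ge\dots\ge A_k=1$ with torsion-free factors on which $h$ acts trivially. Let $i$ be maximal such that $h$ acts trivially on $A/A_i$. Then $1\le i<k$, and there is $x\in A$ with
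\[
z=x^{-1}hxh^{-1}\in A_i\setminus A_{i+1}.
\]
Necessarily $x\notin A_i$. Thus $x$ has infinite order modulo $A_i$, and $z$ has infinite order modulo $A_{i+1}$. Moreover
\[
hx^pz^qh^{-1}\equiv x^pz^{q+p}\pmod{A_{i+1}}.
\]
So the elements $x^pz^q$ with $0\le q<p\le P$ lie in distinct infinite $\langle h\rangle$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $\tau(n)=o(n^2)$. Let $M$ be the normal closure of a finite subset of $N$. By Theorem \ref{thm:nil}, $M$ is finitely generated and $\Gamma/C_\Gamma(M)$ is virtually nilpotent. The latter group contains $M/Z(M)$, so $M$ is virtually nilpotent.

Let $A$ be a characteristic torsion-free nilpotent subgroup of finite index in $M$. The image of $\Gamma$ in $\operatorname{Aut}(A)$ is finitely generated and virtually nilpotent. It is a torsion group by Lemma \ref{lem:quadratic}, hence finite. So $C_\Gamma(A)$ has finite index in $\Gamma$. In particular $A/Z(A)$ is finite, and therefore $A\cong\ZZ^\rho$ for some $\rho$, which we call the rank of $M$.

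Suppose $N\ne N_0$ and fix $x\in N\setminus N_0$. Take any $M$ as above that contains $x$. The elements acting trivially on both $A$ and $M/A$ form a subgroup of finite index in $\Gamma$. One of them, say $h$, does not commute with $x$. Then $hxh^{-1}=xz$ with $1\ne z\in A$. For $a\in A$, the $\langle h\rangle$-orbit of $xa$ is $xa\langle z\rangle$. Lemma \ref{lem:flux}(3) now gives $\tau(n)\ge cn^{\rho-1}$ for large $n$. Hence $1\le\rho\le2$, and $\rho=1$ if $\tau$ is bounded.

Choose $M\ni x$ of maximal rank and fix its subgroup $A$. For $y\in N$, let $M_y$ be the normal closure of $M\cup\{y\}$. By maximality, $A$ has finite index in $M_y$. So the elements acting trivially on $A$ and on $M_y/A$ form a subgroup $\Gamma_y$ of finite index in $\Gamma$.

Suppose that $y$ centralizes $A$, and choose $k\ge1$ with $y^k\in A$. For $h\in\Gamma_y$, write $hyh^{-1}=yz$ with $z\in A$. Then
\[
y^k=hy^kh^{-1}=y^kz^k,
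\]
so $z=1$. Thus $\Gamma_y$ centralizes $y$. We have shown that $N\cap C_\Gamma(A)\subset N_0$, so $N_0$ has finite index in $N$.

If $N$ is finitely generated, so is $N_0$. Each of its generators has a centralizer of finite index, so $N_0$ and $N$ are virtually abelian. This proves (1).

For (2), keep the assumption $N\ne N_0$, so that $A\cong\ZZ$. By Lemma \ref{lem:flux}(3), $N$ contains only finitely many infinite conjugacy classes. Each of them lies in some $M_y$, and so has finite image in $N/A$. All elements of $xN_0$ have infinite conjugacy classes. Hence $N_0/A$ is finite, and $N$ is virtually cyclic.
\end{proof}

\subsection{Corollaries and applications}
Taking $N$ to be a normal core, or $N=\Gamma$, answers the first two questions in the last section of \cite{NW}.

\begin{corollary}
Theorem \ref{thm:NW} holds without the undistorted element. If $\kappa\ge0$ at all but finitely many elements of $\Gamma$, then $\Gamma$ is virtually cyclic or its center has finite index.\qed
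\end{corollary}

For subgroups of arbitrary index, Theorems \ref{thm:main} and \ref{thm:nil} show that negative curvature is hard to avoid.

\begin{corollary}
Let $N$ be a normal subgroup of $\Gamma$.
\begin{enumerate}
\item If $N\ne1$ and all non-trivial conjugacy classes of $\Gamma$ are infinite, then $\limsup b_n^-/n^2>0$.
\item If $N$ is not locally virtually nilpotent, then for every $\varepsilon>0$ there are infinitely many $n$ with $b_n^-\ge b_n^{1-\varepsilon}$.\qed
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:sharp}\upshape
Let $\Gamma$ be the integral Heisenberg group, with $S=\{x^{\pm1},y^{\pm1}\}$ and central element $z=yxy^{-1}x^{-1}$.

The subgroup $N=\langle x,z\rangle$ is normal, and $N_0=\langle z\rangle$ has infinite index in it. For $|p|\le n$, the set $\{q:|x^pz^q|\le n\}$ is an interval. Indeed, a word for $x^pz^q$ can be turned into a word for $x^p$ by exchanging adjacent letters, and each exchange alters $q$ by at most $1$. Conjugation by $x$ fixes $N$ pointwise, and conjugation by $y^{\pm1}$ adds $\pm p$ to $q$. Hence $|Y_n|\le2\sum_{|p|\le n}|p|$, and $\tau_N(n)=O(n^2)$. So the bound in Theorem \ref{thm:main}(1) is sharp.

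Next, the positive words with $k$ letters $x$ and $k$ letters $y$ represent the elements $x^ky^kz^q$ with $0\le q\le k^2$, all of which have length $2k$. The element $(xy)^k$ has $q=k(k-1)/2$, and conjugation by a generator changes $q$ by $\pm k$. So $\kappa((xy)^{\pm k})=0$ for $k\ge3$. Yet all non-trivial elements of $\langle xy\rangle$ have infinite conjugacy classes. Thus Theorem \ref{thm:main}(1) fails for subgroups that are not normal.
\end{remark}

\section{Growth}\label{sec:growth}

\subsection{Finding a line}
In this subsection and the next, $\Gamma$ is infinite and $N$ is normal of finite index. Using coset representatives and the submultiplicativity of $|B(n)|$, one has $b_n\asymp|B(n)|$.

Call $x$ \emph{flat} if $|sxs^{-1}|=|x|$ for all $s\in S$. Let $b_n^*$ be the number of non-flat elements of $B_n$. If $x$ is not flat, then for some $s$ one of the pairs $(s,x)$ and $(s^{-1},sxs^{-1})$ lies in $Y_j$, where $|x|-2\le j\le|x|$. Setting $\tau(j)=0$ for $j<0$, we get for every $L\ge1$
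\begin{equation}\label{eq:nonflat}
b_n^*\le b_{n-L}+2|S|\sum_{j=n-L-1}^{n}\tau(j).
\end{equation}

Given radii $n_k\to\infty$, let $x_k$ be uniformly distributed in $B_{n_k}$, and put
\[
F_k(g,h)=|gx_kh|-|x_k|\qquad(g,h\in\Gamma).
\]
Each coordinate takes finitely many values. So, after passing to a subsequence, $F_k$ converges in law to a random function $F$ on $\Gamma\times\Gamma$. This is a two-sided Busemann function, obtained as a local limit in the manner of \cite{BS}. The next proposition produces the analogue of a line.

\begin{proposition}\label{prop:line}
If $b^*_{n_k}/b_{n_k}\to0$, then there are $w\in N$ and $\ell\ge1$ such that, with positive probability,
\[
F(w^{-m},1)=F(1,w^{-m})=-m\ell\qquad\text{for all }m\ge1 .
\]
\end{proposition}

\begin{proof}
Write the pair $(g,h)$ as a formal product $g\xi h$, so that $\Gamma$ multiplies such symbols on both sides. Then $F(\xi)=0$, and multiplication by $t$ on either side changes $F$ by at most $|t|$. Call $y=g\xi h$ \emph{admissible} if $gh\in N$ and $F(y)\le0$. Almost surely,
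\begin{equation}\label{eq:inv}
F(tyt^{-1})=F(y)\qquad\text{for all admissible }y\text{ and all }t\in\Gamma .
\end{equation}
To see this, fix $g,h,t$. If $gx_kh\in B_{n_k}$ and conjugation by $t$ changes its length, then its conjugate by some element of $B(|t|)$ is a non-flat element of $B_{n_k}$. This has probability at most $|B(|t|)|\,b^*_{n_k}/b_{n_k}$, which tends to $0$.

Also $|x_k|\to\infty$ in probability. So by K\"onig's lemma, almost surely there is a path $1=p_0,p_1,\dots$ in the Cayley graph with $F(p_j^{-1}\xi)=-j$ for all $j$. This path is geodesic. Fix an $F$ with these two properties.

\emph{Step 1: deleting a prefix.} Let $y$ be admissible and $v,u\in N$. We claim that
\begin{equation}\label{eq:delete}
F(u^{-1}v^{-1}y)=F(y)-|v|-|u|\quad\Longrightarrow\quad F(u^{-1}y)=F(y)-|u| .
\end{equation}
Indeed, $u^{-1}v^{-1}y$ is admissible, so its conjugate $yu^{-1}v^{-1}$ has the same value of $F$. Multiplying on the right by $v$ gives $F(yu^{-1})\le F(y)-|u|$. Then $yu^{-1}$ is admissible too, so its conjugate $u^{-1}y$ obeys the same bound. The reverse inequality is automatic.

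\emph{Step 2: collecting a repeated block.} Let $y$ be admissible, let $u,v_1,\dots,v_m\in N$, and suppose that
\begin{equation}\label{eq:blocks}
F\bigl((v_1uv_2u\cdots v_mu)^{-1}y\bigr)=F(y)-\sum_i|v_i|-m|u| .
\end{equation}
We show by induction that $F(u^{-m}y)=F(y)-m|u|$. The case $m=0$ is trivial. For $m\ge1$, the Lipschitz bound forces $y_1=u^{-1}v_1^{-1}y$ to satisfy $F(y_1)=F(y)-|v_1|-|u|$. So $y_1$ is admissible and satisfies \eqref{eq:blocks} with $v_2,\dots,v_m$. By induction,
\[
F(u^{-m}v_1^{-1}y)=F(y)-|v_1|-m|u| .
\]
This forces $|u^m|=m|u|$, and \eqref{eq:delete} applied to $v_1$ and $u^m$ completes the induction.

\emph{Step 3.} Some coset of $N$ contains $p_j$ for a set of times $j$ of positive upper density. Infinitely many of the gaps between consecutive such times are bounded by one constant. Hence a single $u\in N\setminus\{1\}$ equals $p_i^{-1}p_j$ for infinitely many pairs $i<j$ of consecutive visits to this coset.

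Let $c=p_{j_0}$ be the first visit, and put $y=c^{-1}\xi c$. Then $F(y)=0$ by \eqref{eq:inv}. For $j\ge j_0$ we have
\[
F\bigl((c^{-1}p_j)^{-1}y\bigr)=F(p_j^{-1}\xi c)\le-j+j_0 ,
\]
and equality holds because $|c^{-1}p_j|=j-j_0$. Cutting the path at the occurrences of $u$ gives \eqref{eq:blocks} for every $m$. Therefore $F(u^{-m}y)=-m|u|$ for all $m$.

With $w=cuc^{-1}$, the admissible symbol $u^{-m}y$ is conjugate to both $w^{-m}\xi$ and $\xi w^{-m}$. So the required identities hold with $\ell=|u|$. There are only countably many pairs $(w,\ell)$, so one of them occurs with positive probability.
\end{proof}

\subsection{Density and total curvature}

\begin{lemma}\label{lem:exp}
Suppose $n_k\to\infty$, and $b_{n_k-m}\le C\theta^{-m}b_{n_k}$ for all $k$ and $m\ge0$, where $\theta>1$. Then $\max_{j\le n_k}\tau(j)/b_{n_k}$ does not tend to $0$.
\end{lemma}

\begin{proof}
If it did, \eqref{eq:nonflat} would give $\limsup b^*_{n_k}/b_{n_k}\le C\theta^{-L}$ for every $L$. So Proposition \ref{prop:line} would apply. But $F_k(w^{-m},1)\le-m$ implies $x_k\in w^mB_{n_k-m}$, an event of probability at most $C\theta^{-m}$. Letting $m\to\infty$ contradicts the proposition.
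\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $N$ be the normal core of $H$. Choose $\theta>1$ with $b_n\theta^{-n}\to\infty$, and let $n_k$ be the radii at which this sequence attains a new maximum. These radii satisfy the hypothesis of Lemma \ref{lem:exp}. Consequently
\begin{equation}\label{eq:avg}
\limsup_{n\to\infty}\tau(n)/b_n>0 ,
\end{equation}
and the first assertion follows from $\tau(n)\le2b_n^-$.

If $\Gamma$ is non-amenable, then $|B(n+1)|\ge\theta|B(n)|$ for some $\theta>1$ and all $n$. So Lemma \ref{lem:exp} applies to every sequence of radii tending to infinity. Since $\tau(j)\le2b_n^-$ for $j\le n$, no subsequence of $b_n^-/b_n$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
We may assume that $\Gamma$ is infinite. Summing the hypothesis gives
\begin{equation}\label{eq:sum}
\sum_{j\le n}\tau(j)=o(b_n).
\end{equation}
By \eqref{eq:avg}, $\Gamma$ has subexponential growth. By \eqref{eq:nonflat} with $L=n+1$, we have $b_n^*/b_n\to0$.

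We first show that $N$ surjects onto $\ZZ$. Choose $n_k\to\infty$ with $b_{n_k+k}/b_{n_k}\to1$. The balls $B_{n_k}$ then form a left F\o lner sequence in $N$. So for $t\in N$, the law of $F$ is invariant under $F\mapsto F^t$, where
\[
F^t(g,h)=F(gt,h)-F(t,1).
\]
Take $w,\ell$ from Proposition \ref{prop:line}, and let $\Omega$ be the event $F(1,w^{-m})/m\to-\ell$. It has positive probability. It is also invariant, since $|F^t(1,h)-F(1,h)|\le2|t|$. As $F(t't,1)=F^t(t',1)+F(t,1)$, the map
\[
\chi(t)=\mathbb E[F(t,1)1_\Omega]
\]
is a homomorphism $N\to\mathbb R$. On $\Omega$, \eqref{eq:inv} gives $F(w^{-m},1)=F(1,w^{-m})$ for large $m$. Bounded convergence yields $\chi(w)=\ell\,\mathbb P(\Omega)\ne0$. Since $N$ is finitely generated, it surjects onto $\ZZ$.

It remains to exclude the case where $\Gamma$ has polynomial growth but is not virtually abelian. In that case $N$ has a torsion-free nilpotent subgroup of finite index and of class $c\ge2$. In that subgroup, choose $g_1,\dots,g_c$ with $z=[g_1,[g_2,\dots,g_c]]\ne1$, where brackets are nested to the right. Put $x_p=[g_2^p,\dots,g_c^p]$, read as $g_2^p$ if $c=2$. Then $|x_p|\le C_1p$ and
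\[
[g_1^{Kp},x_p]=z^{Kp^c}.
\]
Take $p=\lfloor n/2C_1\rfloor$. For a suitable constant $K$ and all large $n$, the element $y=g_1^{Kp}x_pg_1^{-Kp}$ has length greater than $2n$. Thus $yB_n\cap B_n=\emptyset$, and Lemma \ref{lem:overlap} gives $\tau(n)\ge c'b_{\lfloor n/2\rfloor}/n$. Since $b_n\asymp n^D$, this contradicts \eqref{eq:sum}.
\end{proof}

\subsection{A group with almost flat balls}
We now prove Theorem \ref{thm:example}. The idea is to make typical elements, at selected scales, consist of many large integer lamps. Their length then behaves locally like an $\ell^1$-norm, whose changes cancel in $\kappa$. The device of hiding large finite groups deep in the tree of the Grigorchuk group comes from Kassabov and Pak \cite{KP}.

Let $G$ be the first Grigorchuk group, acting on the binary tree, and let $T_0$ be its standard generating set. Let $O$ be the orbit of the ray $1^\infty$, and put $W=\ZZ^3\wr_OG$. Bartholdi and Erschler \cite[Section 5]{BE} proved that the growth of $W$ is equivalent to $\exp(r^\alpha\log r)$, where $\alpha\approx0.7674$.

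All groups below are \emph{marked} by the letters $\{a\}\cup T$, where $T=T_0\cup\{u,v\}$. In $W$, the letters $a,u,v$ are the basis of the copy of $\ZZ^3$ at $1^\infty$. In every marked group we let $S$ be the set of non-trivial elements of the form
\[
a^\epsilon t\quad\text{or}\quad ta^\epsilon,\qquad\epsilon\in\{0,\pm1\},\quad t\in T^{\pm1}\cup\{1\}.
\]
The \emph{diagonal product} $\otimes$ of marked groups is the subgroup of their direct product generated by the diagonal images of the letters. Every group we use has an automorphism $\iota$ that inverts $a$ and fixes $T$. It preserves $S$.

For $i,m\ge1$, put
\[
X=\{0,1\}^i\times(\ZZ/2)^m,\qquad\omega=1^i,\qquad\omega'=1^{i-1}0,\qquad o=(\omega,0).
\]
Let $G$ act on the first coordinate of $X$. Let $v$ cyclically shift the $m$ bits in the fibre over $\omega$. Let $u$ flip the first bit in the fibre over $\omega'$. Both fix all other fibres pointwise. Let $Q$ be the permutation group generated by $T$, and put
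\[
\Delta_{i,m}=\ZZ^X\rtimes Q,\qquad a=\delta_o .
\]
This is a virtually abelian marked group.

\begin{lemma}\label{lem:relations}
Given $R$, for all large $i$ and all $m$, every relation of $W$ with at most $R$ letters holds in $\Delta_{i,m}$.
\end{lemma}

\begin{proof}
Such a relation can be rewritten as $\bigl(\prod_jg_jt_j^{\pm1}g_j^{-1}\bigr)g$. Here $t_j\in\{a,u,v\}$, the $g_j$ and $g$ are words in $T_0$ of length at most $R$, and $g=1$ in $G$. For each letter $t$ and each point of $O$, the exponents of the factors with $t_j=t$ and $g_j1^\infty$ equal to that point sum to zero.

In $\Delta_{i,m}$, the element $g_jt_jg_j^{-1}$ depends only on $t_j$ and on $g_j\omega$ or $g_j\omega'$. Both of these vertices are determined by $g_j1^\infty$. Since $v$ fixes $o$, all these elements commute provided that $g_j\omega\ne g_k\omega'$ for all $j,k$. This holds for large $i$, because a given element of $G$ sends $1^i$ to $1^{i-1}0$ for at most one $i$.
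\end{proof}

\begin{proposition}\label{prop:scale}
Let $\Lambda$ be a marked group that admits $\iota$ and satisfies $\log|B(r)|=o(r^{4/5})$. Fix $i$, $n_0$ and $\varepsilon>0$. For all large $m$, the group $\Lambda'=\Lambda\otimes\Delta_{i,m}$ has a ball of radius at least $n_0$ in which the proportion of elements with $\kappa\ne0$ is at most $\varepsilon$.
\end{proposition}

\begin{proof}
All asymptotics refer to $m\to\infty$. Put $d=|X|=2^{i+m}$ and $\sigma=d^{-1/10}$. The group $Q$ embeds in $(\ZZ/2\wr\ZZ/m)\wr\operatorname{Sym}(2^i)$, so $\log|Q|=O(m)$. As $G$ is transitive on $\{0,1\}^i$, every $p\in X$ equals $w_po$ for a word $w_p$ in $T^{\pm1}$ of length at most $D=O(m)$.

Write $(f_x,q_x)$ for the image of $x\in\Lambda'$ in $\Delta_{i,m}$, so that $f_{gx}=f_g+q_gf_x$. Let $\|\cdot\|$ be the $\ell^1$-norm. The \emph{excess}
\[
\ex(x)=|x|-\|f_x\|
\]
is non-negative and invariant under inversion. The product $\prod_pw_pa^{f(p)}w_p^{-1}$ shows that each $f\in\ZZ^X$ equals $f_x$ for some $x$ with $\ex(x)\le2Dd$.

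Consider the probability measure $\nu(x)=Z^{-1}e^{-\sigma|x|}$ on $\Lambda'$. It is invariant under inversion, and translation by $g$ distorts it by a factor of at most $e^{\sigma|g|}$. Put
\[
p_0=\nu(f_x(o)=0),\qquad\zeta(\sigma)=\sum_{k\in\ZZ}e^{-\sigma|k|}\sim2/\sigma .
\]

\emph{Step 1: $p_0\sim\sigma/2$.} Translation by $a^k$ gives $\nu(f_x(o)=k)\ge e^{-\sigma|k|}p_0$. Hence $p_0\le1/\zeta(\sigma)$.

For the lower bound, first note that
\[
Z\ge e^{-2\sigma Dd}\zeta(\sigma)^d=e^{-o(d)}\zeta(\sigma)^d .
\]
An element $x$ is determined by $f_x$, $q_x$ and its image in $\Lambda$. So at most $C|Q|\exp(r^{4/5})$ elements of length $r$ have a given $f_x$. Put $\eta=d^{-1/20}$ and $\sigma'=(1-\eta)\sigma$. Then
\[
r^{4/5}\le\eta\sigma r+(\eta\sigma)^{-4}=\eta\sigma r+d^{3/5}.
\]
Summing over $r\ge\|f\|$ and using $\zeta(\sigma')/\zeta(\sigma)\to1$, we obtain, uniformly in $f$,
\begin{equation}\label{eq:dominate}
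\nu(f_x=f)\le e^{o(d)}\prod_{p\in X}\frac{e^{-\sigma'|f(p)|}}{\zeta(\sigma')} .
\end{equation}

Fix $\delta>0$ and let $L=\lfloor\delta/\sigma\rfloor$. For the product measure in \eqref{eq:dominate}, the events $|f(p)|\le L$ are independent, with probability tending to $1-e^{-\delta}$. By Hoeffding's inequality, their frequency deviates from this value by a fixed amount with probability at most $e^{-cd}$. By \eqref{eq:dominate}, the same deviation has $\nu$-probability $o(1)$. Hence some $p\in X$ satisfies
\[
\nu(|f_x(p)|\le L)\ge1-e^{-\delta}-o(1).
\]
Left translation by $a^{-k}w_p^{-1}$ maps $\{f_x(p)=k\}$ onto $\{f_x(o)=0\}$. Therefore
\[
(2L+1)e^{\sigma(D+L)}p_0\ge1-e^{-\delta}-o(1).
\]
So $\liminf p_0/\sigma\ge e^{-\delta}(1-e^{-\delta})/2\delta$. Letting $\delta\to0$ finishes Step 1.

\emph{Step 2: the excess is locally constant.} Call a set \emph{negligible} if its measure is $o(1)$. Inverses and bounded translates of negligible sets are negligible. By Step 1, so is $\{|f_x(o)|\le K\}$ for each fixed $K$.

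Fix $t\in T^{\pm1}\cup\{1\}$. When $f_x(o)\ne0$, put
\[
\Theta_t(x)=ta^{\operatorname{sign}f_x(o)}x .
\]
This is a bijection from $\{f_x(o)\ne0\}$ onto $t\{|f_x(o)|\ge2\}$. It increases $\|f_x\|$ by exactly $1$, and $|x|$ by at most $1$. Let $\beta$ be the measure of the set of $x$ in its domain for which it changes the excess. For such $x$ we have $|\Theta_t(x)|\le|x|$. Estimating the measure of the image from both sides gives
\[
e^{-\sigma}(1-p_0-\beta)+\beta\le1-3e^{-2\sigma}p_0 .
\]
Thus $(1-e^{-\sigma})\beta\le\sigma-2p_0+o(\sigma)=o(\sigma)$, and so $\beta=o(1)$.

Outside a negligible set we may therefore write $x=\Theta_1(x')$, where all the maps $\Theta_t$ preserve the excess at both $x$ and $x'$. The elements $ax$ and $a^{-1}x$ are $\Theta_1(x)$ and $x'$ in some order, and $tx=\Theta_t(x')$. So left multiplication by any letter or its inverse preserves the excess outside a negligible set. By inversion, so does right multiplication. Hence, outside a negligible set,
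\[
\ex(sxs^{-1})=\ex(x)\qquad\text{for all }s\in S .
\]

\emph{Step 3: cancellation.} We have $f_{sxs^{-1}}=q_s(f_x+\phi_s)$, where
\[
\phi_s=q_s^{-1}f_s-q_xq_s^{-1}f_s .
\]
Here $\phi_{\iota(s)}=-\phi_s$. Moreover $\phi_s$ is either $0$ or $\pm(\delta_p-\delta_{q_xp})$, with $p=to$ for some $t\in T^{\pm1}\cup\{1\}$. Outside a negligible set, both $f_x(p)$ and $f_x(q_xp)=-f_{x^{-1}}(p)$ are non-zero for all such $p$. Then
\[
\|f_x+\phi_s\|+\|f_x+\phi_{\iota(s)}\|=2\|f_x\| .
\]
Summing over $S$ and using Step 2 shows that $\{\kappa\ne0\}$ is negligible.

Finally, $e^{-\sigma|x|}=(1-e^{-\sigma})\sum_{n\ge|x|}e^{-\sigma n}$, so $\nu$ is a convex combination of the uniform measures on balls. The radii below $n_0$ have total weight at most $\nu(|f_x(o)|\le n_0)=o(1)$. So for large $m$, some ball of radius at least $n_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
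Put $\Lambda_0=W$ and $r_0=1$. Suppose that $\Lambda_{k-1}$ and $r_{k-1}$ are given. By Lemma \ref{lem:relations}, choose $i_k$ so that all relations of $W$ with at most $4r_{k-1}$ letters hold in every $\Delta_{i_k,m}$. By Proposition \ref{prop:scale}, choose $m_k$ and $n_k\ge k$ so that, in
\[
\Lambda_k=\Lambda_{k-1}\otimes\Delta_{i_k,m_k},
\]
the proportion of $B(n_k)$ with $\kappa\ne0$ is at most $1/k$. The new factor has polynomial growth, so $\Lambda_k$ again satisfies $\log|B(r)|=o(r^{4/5})$. Choose $r_k\ge\max\{r_{k-1},n_k+2\}$ such that $|B(r_k)|\le e^{r_k/k}$ in $\Lambda_k$.

Let $\Gamma$ be the diagonal product of $W$ and all the groups $\Delta_{i_k,m_k}$. A relation of $\Lambda_k$ with at most $4r_k$ letters holds in $W$, hence in all later factors, hence in $\Gamma$. So the projection $\Gamma\to\Lambda_k$ restricts to a length-preserving bijection between the balls of radius $r_k$. It therefore preserves the curvature on $B(n_k)$, which gives the stated upper limit.

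The bounds $|B(r_k)|\le e^{r_k/k}$ show that $\Gamma$ has subexponential growth. Its growth is superpolynomial because it surjects onto $W$. Projection to $\Delta_{i_1,m_1}$ shows that $|a^n|=n$, so $a$ is undistorted.
\end{proof}

\section{Further discussions}\label{sec:discuss}

Theorem \ref{thm:main} determines the threshold for normal subgroups in general. For subgroups of finite index, our results stop short of the following statement.

\begin{question}
If $\kappa\ge0$ on a subset of density one in a finite index subgroup, must $\Gamma$ be virtually abelian?
\end{question}

Theorem \ref{thm:density} reduces this to groups of subexponential growth. Theorem \ref{thm:example} shows that the answer is negative if density one is required only along a sequence of radii. We have not settled the question even for nilpotent groups, where a positive answer is expected in \cite{BDK}.

The example of Theorem \ref{thm:example} relies on changes of length that cancel in $\kappa$. By \eqref{eq:nonflat}, the hypothesis of Theorem \ref{thm:boundary} forbids such changes at almost all elements. So the example does not decide the following.

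\begin{question}
Can the second alternative in Theorem \ref{thm:boundary} be removed?
\end{question}

\end{document}
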